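\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof of the isometric duality for Ces\`aro function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ces\`aro function space, dual space, concave majorant,
separation theorem, slice}
\subjclass[2020]{46E30, 46B10, 46B20}

\begin{abstract}
We give a short and self-contained proof of the theorem of Kami\'nska and
Kubiak which describes isometrically the dual of the weighted Ces\`aro
function space $C_{p,w}$, $1<p<\infty$, on a finite or infinite interval.
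Their construction of almost norming functions is replaced by one
application of the separation theorem in $L_p$, followed by the inequality
$u\leqslant s+(u-s)_+$. As a by-product we obtain a formula for the dual
norm which contains neither majorants nor derivatives.
\end{abstract}

\maketitle

\section{Introduction}

The question of describing the duals of Ces\`aro spaces goes back to a
problem of the Dutch Mathematical Society from 1968. For sequence spaces the
exact dual norm was found by Jagers \cite{Ja}, and a simpler equivalent norm
by Bennett \cite{Be}. For the classical function spaces $Ces_p$ equivalent
norms on the dual were obtained by Kerman, Milman and Sinnamon \cite{KMS} and
by Astashkin and Maligranda \cite{AM09}. Later Le\'snik and Maligranda
\cite{LM} gave an elementary proof for abstract Ces\`aro spaces, using a
formula of Sinnamon \cite{Si03} for the least decreasing majorant. Their
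result is again isomorphic, and it requires boundedness of the Hardy operator.

The exact dual norm of the weighted space $C_{p,w}$ on $(0,l)$ was computed by
Kami\'nska and Kubiak \cite[Theorem 3.9]{KK}. It equals $\|\hat f'/w\|_q$,
where $q$ is conjugate to $p$ and $\hat f$ is the essential $\Psi$-concave
majorant of $f$ for $\Psi(x)=\int_x^l w^p$. The upper estimate follows from
H\"older's inequality, and the difficulty lies in the lower one. In \cite{KK}
it is obtained by studying the set on which $|f|$ nearly touches $\hat f$,
building an almost norming function on a partition adapted to the jumps of
the slope of $\hat f$, and passing to the limit in the derivatives of
majorants of truncations.

Here we prove the same theorem without any of these steps. The separation
theorem shows that a function $f$ of dual norm one satisfies
$|f(t)|\leqslant\int_t^l uw^p$ for some $u$ in the unit ball of
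$L_q(w^p\,dx)$. Each level $s>0$ of $u$ then yields a majorant of $|f|$ of the
form $s\Psi+c$, and integration over $s$ gives the lower estimate with
constant one. Only textbook measure theory and the Hahn--Banach theorem are
needed. No result of \cite{KK} and no theory of level functions is used.

The individual tools have a history. The Hahn--Banach theorem was applied by
Prokhorov \cite{Pr} to the altered Ces\`aro spaces, whose norm has no absolute
value under the inner integral and in whose duality no majorant occurs. The
scheme of writing a dual norm as an infimum and then identifying the minimizer
appears for Orlicz--Lorentz spaces in \cite{KLR}. Comparing convex integrals
by means of the functions $(u-s)_+$ is a device of Hardy, Littlewood and
P\'olya \cite{HLP}, and extremal properties of the slope of a least concave
majorant are familiar from the work of Halperin \cite{Ha} and Sinnamon
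\cite{Si94} on level functions. The contribution of this note is the
observation that separation and comparison of levels suffice for the whole
theorem.

In section 2 we show that $\hat f$, as defined in \cite{KK}, is the lower
envelope of the majorants $s\Psi+c$. Section 3 contains the proof of the
duality theorem, which is complete at that point. In section 4 we check that
the application to slices given in \cite{KK} survives the removal of norming
functions, and in section 5 we record another formula for the dual norm.

All functions are real, the words increasing and decreasing are meant in the
weak sense, and $a_+=\max\{a,0\}$. We write $I=(0,l)$, $0<l\leqslant\infty$,
and $L_0(I)$ for the Lebesgue measurable functions on $I$ modulo null sets. We
fix $1<p<\infty$, $q=p/(p-1)$ and a weight $w\in L_0(I)$ satisfying the
standing assumptions of \cite{KK}, namely
\[
w>0\ \text{a.e.},\qquad
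\Psi(x):=\int_x^l w(t)^p\,dt<\infty\ \ (x\in I),\qquad
\int_0^l w(t)^p\,dt=\infty .
\]
Let $d\mu=w^p\,dx$. The norms of $L_r(I)$ and $L_r(\mu)$ are denoted by
$\|\cdot\|_r$ and $\|\cdot\|_{r,\mu}$. Note that $\Psi(x)=\mu((x,l))$ and that
$\Psi$ is a decreasing bijection of $I$ onto $(0,\infty)$.

\section{$\Psi$-affine majorants and essential $\Psi$-concave majorants}

We begin with \cite[Definition 2.11]{KK}. As usual, $\inf\emptyset=\infty$.

\begin{Definition}\label{def}
Let $f\in L_0(I)$ and $y\in I$. Call $M>0$ \emph{admissible} if for every
$n\in\N$ and almost every $(y_1,\dots,y_n)\in I^n$,
\[
\sum_{i=1}^n\alpha_i|f(y_i)|\leqslant M\quad\text{whenever}\quad
\alpha_i\geqslant0,\quad\sum_{i=1}^n\alpha_i=1,\quad
\sum_{i=1}^n\alpha_i\Psi(y_i)=\Psi(y).
\]
The value $\hat f(y)$ of the \emph{essential $\Psi$-concave majorant} of $f$
is the infimum of all admissible $M$.
\end{Definition}

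The first lemma is an almost everywhere version of the usual description of a
concave majorant by affine ones.

\begin{Lemma}\label{envelope}
For every $f\in L_0(I)$ and $y\in I$,
\begin{equation}\label{env}
\hat f(y)=\inf\{s\Psi(y)+c:\ s,c\geqslant0,\ \
|f|\leqslant s\Psi+c\ \text{ a.e. on }I\}.
\end{equation}
\end{Lemma}

\begin{proof}
If $|f|\leqslant s\Psi+c$ outside a null set and no $y_i$ lies in this set,
then the sum in Definition \ref{def} is at most $s\Psi(y)+c$. Hence
$\hat f(y)$ does not exceed the right side of \eqref{env}.

Conversely, let $M$ be admissible. For $x<y<z$ the number $\Psi(y)$ is a
convex combination of $\Psi(x)$ and $\Psi(z)$, so the case $n=2$ gives
\[
\frac{|f(x)|-M}{\Psi(x)-\Psi(y)}\leqslant\frac{M-|f(z)|}{\Psi(y)-\Psi(z)}
\qquad\text{for a.a. }(x,z)\in(0,y)\times(y,l).
\]
Let $s$ be the essential supremum of the left side over $x\in(0,y)$. Then
$s\geqslant0$, because $\Psi(x)\to\infty$ as $x\to0$. By Fubini's theorem $s$
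is at most the right side for a.a. $z\in(y,l)$, and in particular $s<\infty$.
Thus on both sides of $y$ we have $|f|\leqslant s\Psi+c$ a.e., where
$c=M-s\Psi(y)$. Since $\Psi(z)\to0$ as $z\to l$, this forces $c\geqslant0$. So
the right side of \eqref{env} is at most $s\Psi(y)+c=M$.
\end{proof}

\begin{Lemma}\label{slope}
Let $\hat f<\infty$ on $I$ and $\lim_{x\to l}\hat f(x)=0$. Then
$|f|\leqslant\hat f$ a.e., and there is an increasing function
$v_f\geqslant0$ on $I$ such that
\[
\hat f(t)=\int_t^l v_f\,d\mu\quad(t\in I),\qquad
\|\hat f'/w\|_q=\|v_f\|_{q,\mu}\in[0,\infty].
\]
\end{Lemma}

\begin{proof}
The infimum in \eqref{env} may be taken over rational $s$ and $c$, whence
$|f|\leqslant\hat f$ a.e. Also by \eqref{env}, $\hat f=k\circ\Psi$, where $k$
is an infimum of increasing affine functions on $(0,\infty)$. So $k$ is finite,
increasing and concave with $k(0^+)=0$. Therefore $k(\tau)=\int_0^\tau k'$,
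where the right derivative $k'$ is nonnegative and decreasing. Put
$v_f=k'\circ\Psi$. Since $\mu\{\Psi<\tau\}=\tau$, the map $\Psi$ carries $\mu$
to Lebesgue measure on $(0,\infty)$, and
$\int_t^l v_f\,d\mu=\int_0^{\Psi(t)}k'=\hat f(t)$. Finally,
$\hat f'=-v_fw^p$ a.e., so $|\hat f'/w|^q=v_f^qw^p$ a.e.
\end{proof}

\section{Computation of the dual norm}

For $g\in L_0(I)$ let $Vg(x)=\int_0^x|g(t)|\,dt$. The \emph{weighted Ces\`aro
function space} $C_{p,w}$ consists of those $g$ for which
\[
\|g\|:=\|wVg\|_p=\|Vg\|_{p,\mu}<\infty .
\]
For such $g$ the increasing function $Vg$ is finite on $I$. Clearly, for
$a\in I$,
\begin{equation}\label{L1}
\|g\|\leqslant\Psi(a)^{1/p}\|g\|_1\qquad\text{if }g=0\text{ on }(0,a),
\end{equation}
and by Tonelli's theorem, for measurable $u\geqslant0$,
\begin{equation}\label{tonelli}
\int_I|g(t)|\Big(\int_t^l u\,d\mu\Big)dt=\int_I u\,Vg\,d\mu .
\end{equation}

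The \emph{K\"othe dual} $(C_{p,w})'$ is the set of $f\in L_0(I)$ such that
$fg\in L_1(I)$ for all $g\in C_{p,w}$. It is normed by
\[
\|f\|':=\sup\Big\{\int_I|fg|\,dt:\ \|g\|\leqslant1\Big\}.
\]
This supremum is finite on $(C_{p,w})'$. Otherwise there would be
$g_n\geqslant0$ with $\|g_n\|\leqslant2^{-n}$ and $\int_I|f|g_n\geqslant1$, and
$g=\sum_ng_n\in C_{p,w}$ would give $\int_I|f|g=\infty$.

The lower estimate of $\|f\|'$ is contained in the next two lemmas.

\begin{Lemma}\label{separation}
If $f\in(C_{p,w})'$, then there is $u\geqslant0$ such that
$\|u\|_{q,\mu}\leqslant\|f\|'$ and
\begin{equation}\label{dom}
|f(t)|\leqslant\int_t^l u\,d\mu\qquad\text{for a.a. }t\in I.
\end{equation}
\end{Lemma}

\begin{proof}
If $\|f\|'=0$, then $f=0$ a.e. by \eqref{L1}, and we take $u=0$. So we may
assume that $\|f\|'=1$. The set
\[
K=\Big\{Vg:\ 0\leqslant g\in C_{p,w},\ \int_I|f|g\,dt=1\Big\}
\]
is nonempty and convex, and it misses the open unit ball of $L_p(\mu)$. By the
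Hahn--Banach separation theorem there is $u\in L_q(\mu)$ with
$\|u\|_{q,\mu}=1$ and $\int_Iuh\,d\mu\geqslant1$ for all $h\in K$. The members
of $K$ are nonnegative, so we may replace $u$ by $|u|$. Homogeneity and
\eqref{tonelli} now give
\[
\int_I|f(t)|g(t)\,dt\leqslant\int_Ig(t)\Big(\int_t^lu\,d\mu\Big)dt<\infty
\qquad\text{for all }0\leqslant g\in C_{p,w}.
\]
By \eqref{L1} we can take for $g$ the characteristic function of any
measurable subset of a compact subinterval of $I$, and \eqref{dom} follows.
\end{proof}

\begin{Lemma}\label{comparison}
If $f\in L_0(I)$ and $0\leqslant u\in L_q(\mu)$ satisfy \eqref{dom}, then
$\hat f<\infty$ on $I$, $\lim_{x\to l}\hat f(x)=0$ and
$\|v_f\|_{q,\mu}\leqslant\|u\|_{q,\mu}$.
\end{Lemma}

\begin{proof}
For $s>0$ let $c(s)=\int_I(u-s)_+\,d\mu$. Since
$(u-s)_+\leqslant s^{1-q}u^q$, the number $c(s)$ is finite and tends to $0$ as
$s\to\infty$. Inserting $u\leqslant s+(u-s)_+$ into \eqref{dom} we get
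$|f|\leqslant s\Psi+c(s)$ a.e. Hence, by Lemma \ref{envelope},
\[
\hat f\leqslant s\Psi+c(s)\qquad\text{on }I.
\]
Thus $\hat f<\infty$ and $\limsup_{x\to l}\hat f(x)\leqslant\inf_sc(s)=0$. So
Lemma \ref{slope} applies, and the last display becomes
\[
\int_t^l(v_f-s)\,d\mu\leqslant c(s)\qquad\text{for all }t\in I.
\]
As $v_f$ is increasing, the set $\{v_f>s\}$ is empty or an interval ending at
$l$. In the latter case let $t$ decrease to its left endpoint. In both cases
we obtain
\[
\int_I(v_f-s)_+\,d\mu\leqslant\int_I(u-s)_+\,d\mu\qquad\text{for all }s>0.
\]
Multiply this by $q(q-1)s^{q-2}$ and integrate over $s>0$. Tonelli's theorem
and the identity
\begin{equation}\label{power}
q(q-1)\int_0^\infty s^{q-2}(a-s)_+\,ds=a^q,\qquad a\geqslant0,
\end{equation}
give $\int_Iv_f^q\,d\mu\leqslant\int_Iu^q\,d\mu$.
\end{proof}

We can now prove the theorem of Kami\'nska and Kubiak.

\begin{Theorem}\label{main}
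A function $f\in L_0(I)$ belongs to $(C_{p,w})'$ if and only if
$\hat f<\infty$ on $I$, $\lim_{x\to l}\hat f(x)=0$ and
$\hat f'/w\in L_q(I)$. In this case
\[
\|f\|'=\|\hat f'/w\|_q .
\]
Moreover, $(C_{p,w})^*$ is isometrically isomorphic to $(C_{p,w})'$. Namely,
every $F\in(C_{p,w})^*$ has the form $F(g)=\int_Ifg\,dt$ for a unique
$f\in(C_{p,w})'$, and $\|F\|=\|f\|'$.
\end{Theorem}

\begin{proof}
If the three conditions hold, then Lemma \ref{slope}, \eqref{tonelli} and
H\"older's inequality give, for $g\in C_{p,w}$,
\[
\int_I|fg|\,dt\leqslant\int_I\hat f\,|g|\,dt=\int_Iv_f\,Vg\,d\mu
\leqslant\|v_f\|_{q,\mu}\|g\|=\|\hat f'/w\|_q\|g\|.
\]
So $f\in(C_{p,w})'$ and $\|f\|'\leqslant\|\hat f'/w\|_q$. Conversely, let
$f\in(C_{p,w})'$ and take $u$ from Lemma \ref{separation}. By Lemma
\ref{comparison} the first two conditions hold, and
\[
\|\hat f'/w\|_q=\|v_f\|_{q,\mu}\leqslant\|u\|_{q,\mu}\leqslant\|f\|'<\infty.
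\]

The remaining assertion is standard, and we include the argument. Each
$f\in(C_{p,w})'$ defines a functional of norm $\|f\|'$. Let
$F\in(C_{p,w})^*$. By \eqref{L1}, for each $a\in I$ the restriction of $F$ to
$L_1(a,l)$ is represented by a unique element of $L_\infty(a,l)$. These
elements agree on their common domains, so they define a unique
$f\in L_0(I)$. Given $g\in C_{p,w}$, put $g_n=g\chi_{(a_n,b_n)}\in L_1(a_n,l)$,
where $a_n\downarrow0$ and $b_n\uparrow l$. Then
\[
\int_I|fg_n|\,dt=F(|g_n|\sign f)\leqslant\|F\|\,\|g\|,
\]
so $f\in(C_{p,w})'$ by monotone convergence. Since $V(g-g_n)\leqslant Vg$ and
$V(g-g_n)\to0$ pointwise, we have $\|g-g_n\|\to0$. Therefore
$F(g)=\lim_n\int_Ifg_n\,dt=\int_Ifg\,dt$.
\end{proof}

\section{Slices of the unit ball}

A \emph{slice} of the unit ball of $C_{p,w}$ is a set
$S=\{g:\|g\|\leqslant1,\ F(g)>1-\eta\}$, where $\|F\|=1$ and $0<\eta<1$. The
next theorem was derived in \cite[Theorem 4.1]{KK} from the norming functions
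constructed there. They are not needed for it. The proof below is a form of
Kubiak's observation \cite[Lemma 3.3]{Ku} that $C_{p,w}$ is, in the terminology
of \cite{ALL}, weakly almost square, and we claim no novelty for it.

\begin{Theorem}
All slices of the unit ball of $C_{p,w}$ have diameter $2$.
\end{Theorem}

\begin{proof}
Let $F$ be represented by $f$, and choose $g\in S$ with $\|g\|<1$ and $\|g\|$
as close to $1$ as we wish. The functions $r_n(t)=\sign\sin nt$ satisfy
$\int_Ir_nh\,dt\to0$ for all $h\in L_1(I)$, since this holds for step functions
with bounded support. Put $g_n^\pm=(1\pm r_n)g$. Then $Vg_n^\pm\to Vg$
pointwise and $Vg_n^\pm\leqslant2Vg$, so $\|g_n^\pm\|\to\|g\|$. Also
$F(g_n^\pm)\to F(g)$, because $fg\in L_1(I)$. Hence $g_n^\pm\in S$ for large
$n$, while $\|g_n^+-g_n^-\|=2\|g\|$.
\end{proof}

\section{Final remarks}

The comparison of levels also computes the dual norm directly from $f$. We put
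$\|f\|'=\infty$ for $f\notin(C_{p,w})'$.

\begin{Corollary}
For every $f\in L_0(I)$,
\[
(\|f\|')^q=q(q-1)\int_0^\infty s^{q-2}
\esssup_{t\in I}\big(|f(t)|-s\Psi(t)\big)\,ds .
\]
\end{Corollary}

\begin{proof}
Denote the essential supremum by $\varphi(s)$. The function $\varphi$ is
decreasing, and it is nonnegative since $\Psi(t)\to0$ as $t\to l$. By Lemma
\ref{envelope}, $\hat f\leqslant s\Psi+\varphi(s)$. If the integral is finite,
then $\varphi(s)\to0$ as $s\to\infty$, because
$\int_1^\infty s^{q-2}\,ds=\infty$. It follows that $\hat f<\infty$ and
$\lim_{x\to l}\hat f(x)=0$. By Theorem \ref{main} the same is true if
$\|f\|'<\infty$. So we may assume these two conditions. Then
$|f|\leqslant\hat f$ a.e., and
\[
\varphi(s)=\sup_{t\in I}\big(\hat f(t)-s\Psi(t)\big)
=\sup_{t\in I}\int_t^l(v_f-s)\,d\mu=\int_I(v_f-s)_+\,d\mu .
\]
It remains to apply \eqref{power}, Lemma \ref{slope} and Theorem \ref{main}.
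\end{proof}

\begin{Remark}
The assumption $\int_0^lw^p=\infty$ served only to get $s\geqslant0$ in Lemma
\ref{envelope}. If $\int_0^lw^p<\infty$ and \eqref{env} is taken as the
definition of $\hat f$, then Theorem \ref{main} holds with the same proof, with
$\Psi$ now carrying $\mu$ to Lebesgue measure on $(0,\Psi(0^+))$.
\end{Remark}

\end{document}
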